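\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\wt}{\widetilde}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[A classification of symplectic Kahan-Hirota-Kimura maps]
{A classification of symplectic Kahan-Hirota-Kimura maps with nonsingular cubic Hamilton functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrera and Suris constructed cubic Hamilton functions whose Kahan-Hirota-Kimura maps are symplectic, are completely integrable, and have commuting partners. We prove a converse in every dimension. Let $H$ be a homogeneous cubic polynomial on $\bbC^{2m}$ whose only critical point is the origin. Its Kahan-Hirota-Kimura map preserves a non-degenerate holomorphic 2-form near the origin if and only if $H$ belongs to the family of Petrera and Suris. In particular, symplecticity implies complete integrability. The map has a holomorphic Lie symmetry perturbing the Hamiltonian vector field if and only if the system is a direct sum of periodic dressing chains of odd lengths. We also find all cubic Hamilton functions whose maps commute with the map of $H$.
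\end{abstract}

\maketitle

\section{Introduction}
\label{sect intro}

Birational discretizations that retain the geometry of a Hamiltonian system are rare, and most of the known ones were found by inspecting examples. The purpose of this paper is to determine all examples within one natural class, in all dimensions. The discretization is that of Kahan, Hirota and Kimura, and the systems are those with a nonsingular homogeneous cubic Hamilton function.

Kahan's scheme \cite{K} applies to any quadratic vector field. For a homogeneous field $f(x)=Q(x,x)$, with $Q$ symmetric and bilinear, the scheme with stepsize $h$ is
\begin{equation}\label{Kahan}
\frac{\wt x-x}{h}=Q(x,\wt x).
\end{equation}
It defines a birational map $x\mapsto\wt x$, which we call the Kahan map of $f$. Hirota and Kimura \cite{HK,KH} discovered that the scheme preserves the integrability of the Euler top and of the Lagrange top. Many further instances are collected in \cite{PPS}.

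Celledoni, McLachlan, Owren and Quispel \cite{CMOQ} studied the fields
$$
f(x)=J\nabla H(x),\qquad J=\begin{pmatrix}0&I\\-I&0\end{pmatrix},
$$
with a cubic Hamilton function $H$. They proved that the Kahan map always has a rational integral and an invariant measure, so that it is symplectic in dimension 2. They also showed that the method is conjugate to a symplectic one by B-series up to order 4 and no further. They gave numerical evidence that in dimension $n\ge4$ there is, in general, no invariant symplectic form.

Symplectic examples in dimension 4 were found by Petrera and Suris \cite{PS1}, who then extended their construction to dimension $n=2m$ in \cite{PS2} (see \cite{PS3} for a Lie-Poisson version). Take a skew-Hamiltonian matrix $A$, that is, one with $A^{\rm T}J=JA$, which has $m$ distinct eigenvalues. Let $H$ be a cubic form with
\begin{equation}\label{harm}
A(\nabla^2H)=(\nabla^2H)A^{\rm T}.
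\end{equation}
Then the Kahan map preserves the Poisson tensor $J-\frac14h^2(f')^2J$ and is completely integrable. It commutes with the Kahan map of $Bf$ whenever $B$ is a polynomial in $A^{\rm T}$ with $B^2=I$.

These conditions are sufficient. To our knowledge, necessary conditions have been studied only for the preservation of \emph{unperturbed} structures: the original cubic Hamilton function in \cite{MP}, and the original quadratic bracket of a Lotka-Volterra system in \cite{EKV2}. When the invariant structure may be perturbed, it is itself an unknown, and this is the difficulty of the problem.

We call a cubic form $H$ \emph{nonsingular} if $\nabla H(x)\ne0$ for all $x\in\bbC^{n}\setminus\{0\}$. A generic cubic form is nonsingular, and so is a generic member of the family \eqref{harm}. For a nonsingular $H$, in any dimension $n=2m$, we prove the following.
\begin{itemize}
\item The Kahan map preserves a non-degenerate holomorphic 2-form near the origin \emph{if and only if} $H$ satisfies \eqref{harm} for some $A$ as above (Theorem \ref{th main}). No ansatz is made for the 2-form, and it is not even assumed to be closed. So a symplectic Kahan map in this class is always completely integrable.
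\item The Kahan map has a holomorphic Lie symmetry perturbing $f$ \emph{if and only if} the system is a direct sum of Veselov-Shabat dressing chains of odd lengths, with zero parameters (Theorem \ref{th sym}). This class is strictly larger than the previous one. For $n=4$ it adds one cubic surface, that of Clebsch. Outside this class the modified vector field of Kahan's method diverges.
\item The Kahan map commutes with the Kahan map of $g=J\nabla K$, where $K$ is any cubic form, \emph{if and only if} $g=Bf$ for a constant skew-Hamiltonian matrix $B$ which commutes with $f'(x)$ and satisfies $B^3=B$ (Theorem \ref{th comm}).
\end{itemize}

The central step of the proof is a passage from the map to the flow. A Lie symmetry of the \emph{birational} Kahan map forces the solutions of $\dot x=f(x)$ near its straight-line solutions to be \emph{meromorphic}. Their residues then determine $H$.

Several ingredients are borrowed. The algebra attached to a quadratic vector field goes back to Markus \cite{M}. The analysis of straight-line solutions is that of Kovalevskaya and Yoshida \cite{Y}; see \cite{G} for quadratic fields with an isolated zero. Principal balances and their relation to Dynkin diagrams are familiar from \cite{AMV}. Invariant curves and Lie symmetries were used to obstruct integrability of maps in \cite{CR} and \cite{CGM}, respectively. The symmetry of the discretized dressing chain comes from a lattice equation of Levi and Yamilov \cite{LY}.

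Sect. \ref{sect HK} fixes the notation and recalls general facts. Dressing chains are introduced in Sect. \ref{sect chains}, and the algebraic tools are developed in Sect. \ref{sect algebra}. The main results are proved in Sect. \ref{sect commut} (commutativity), Sect. \ref{sect sym} (Lie symmetries) and Sect. \ref{sect symplectic} (invariant symplectic structure).

\section{General properties of the Kahan-Hirota-Kimura discretization}
\label{sect HK}

We work on $V=\bbC^n$, $n=2m$, with the symplectic form $\omega(u,v)=u^{\rm T}Jv$. Real-analytic objects are replaced by their complexifications. Let $H$ be a cubic form and $f=J\nabla H$, so that $\omega(f,\cdot)=dH$. Define a commutative product on $V$ by
$$
u\cdot v=L_uv,\qquad L_u=\tfrac12f'(u).
$$
Then $f(x)=x^2$, and the trilinear form
$$
C(u,v,w)=\omega(u\cdot v,w)
$$
is symmetric, with $C(x,x,x)=3H(x)$. Nonsingularity of $H$ means that $x^2\neq0$ for $x\ne0$.

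The adjoint $T^*$ of an operator $T$ is defined by $\omega(Tu,v)=\omega(u,T^*v)$. Self-adjoint operators are the skew-Hamiltonian matrices. We have $L_x^*=-L_x$, so the spectrum of $L_x$ is symmetric under $\lambda\mapsto-\lambda$, multiplicities included.

The Kahan map is $\Phi_h(x)=(I-hL_x)^{-1}x$, and $\Phi_h^{-1}=\Phi_{-h}$. (The stepsize $h$ is denoted by $2\varepsilon$ in \cite{PS1,PS2}.) By homogeneity,
$$
\Phi_h(x)=h^{-1}\Phi(hx),\qquad \Phi:=\Phi_1,
$$
so it suffices to study $\Phi$. We write $\wt x=\Phi(x)$ and $\check x=\Phi^{-1}(x)$. Differentiating $\wt x-x=x\cdot\wt x$ gives
\begin{equation}\label{Jac}
d\Phi(x)=(I-L_x)^{-1}(I+L_{\wt x}).
\end{equation}

We recall the integral found in \cite{CMOQ}. The Kahan equation gives
$$
C(x,x,\wt x)=\omega(\wt x,x),\qquad C(x,x,\check x)=\omega(x,\check x).
$$
The difference of these expressions is $\omega(\wt x+\check x,x)=2\omega((I-L_x^2)^{-1}x,x)$. It vanishes because $L_x^2$ is self-adjoint. Hence
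\begin{equation}\label{energy}
C(x,x,\wt x)=C(x,x,\check x),
\end{equation}
and $\wt H(x)=\frac13\omega(\wt x,x)=H(x)+O(|x|^4)$ is an integral of $\Phi$.

By a \emph{Lie symmetry} of $\Phi$ we always mean a vector field $Y$, holomorphic near the origin, such that
$$
Y(x)=f(x)+O(|x|^3),\qquad Y(\wt x)=d\Phi(x)Y(x).
$$
By an \emph{invariant perturbation of $J$} we mean a skew-symmetric matrix $\Pi(x,h)$, holomorphic near $(0,0)$, such that
$$
\Pi(x,0)=J,\qquad d\Phi_h(x)\,\Pi(x,h)\,d\Phi_h(x)^{\rm T}=\Pi(\Phi_h(x),h).
$$
The Jacobi identity is not required.

\begin{lemma}\label{lem P}
{\rm (i)} If there is an invariant perturbation of $J$, then $\Phi$ preserves a holomorphic 2-form $\Omega$ near the origin with $\Omega(0)=\omega$.

{\rm (ii)} If $\Phi$ preserves such a 2-form, then $\Phi$ has a Lie symmetry. Moreover, there is a holomorphic self-adjoint operator function $P(x)$ with $P(0)=I$, $P(-x)=P(x)$ and
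\begin{equation}\label{Peq}
\cD[P]:=(I+L_{\wt x})P(x)(I-L_{\wt x})-(I-L_x)P(\wt x)(I+L_x)=0.
\end{equation}
\end{lemma}
\begin{proof}
Tensors $P(x)J$ with $P$ self-adjoint and $P(0)=I$ correspond to 2-forms $\Omega=\omega(P^{-1}\cdot,\cdot)$. Invariance of either one under $\Phi$ means $d\Phi\,P(x)\,d\Phi^*=P(\wt x)$. By \eqref{Jac}, this is equation \eqref{Peq}.

(i) If $\Pi(x,h)$ is invariant, then so is $\Pi(\lambda x,h/\lambda)$. The average over $|\lambda|=1$ has the form $P(hx)J$ with $P(0)=I$, and $P(x)J$ is invariant under $\Phi$.

(ii) Since $PJ$ and $\wt H$ are invariant, $Y=PJ\nabla\wt H$ is a Lie symmetry. The Kahan equation is unchanged under $(x,\wt x)\mapsto(-\wt x,-x)$. Therefore $P(-x)$ also solves the linear equation \eqref{Peq}, and we may replace $P$ by its even part.
\end{proof}

\section{A family of Kahan maps with a Lie symmetry}
\label{sect chains}

Let $N\ge3$ be odd, and read all indices modulo $N$. The \emph{dressing chain of length $N$} is the system
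\begin{equation}\label{chain}
\dot x_i+\dot x_{i+1}=x_{i+1}^2-x_i^2\qquad\text{on}\qquad V_N=\Big\{x\in\bbC^N:\ \sum x_i=0\Big\}.
\end{equation}
This is the periodic chain of Veselov and Shabat \cite{VS} with zero parameters, on the zero level of its Casimir function. With $e_i$ the standard basis of $\bbC^N$, set
$$
c_i=e_i-e_{i+1},\qquad a_i(x)=\tfrac12(x_i-x_{i+1}),\qquad b_i(x)=x_i+x_{i+1}.
$$
The vectors $c_i$ span $V_N$, and the only linear relation between them is $\sum c_i=0$. The formula $\omega_N(c_i,x)=b_i(x)$ defines a skew-symmetric form on $V_N$, with
$$
\omega_N(c_i,c_j)=\delta_{j,i+1}-\delta_{j,i-1}.
$$
It is non-degenerate because $N$ is odd. System \eqref{chain} is Hamiltonian with respect to $\omega_N$, with $H_N=\frac13\sum x_i^3$. Thus
\begin{equation}\label{chain C}
b_i(u\cdot v)=u_{i+1}v_{i+1}-u_iv_i,\qquad C(u,v,w)=\sum u_iv_iw_i .
\end{equation}
One checks from \eqref{chain C} that
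\begin{equation}\label{chain c}
c_i^2=c_i,\qquad C(c_i,u,v)=a_i(u)b_i(v)+b_i(u)a_i(v).
\end{equation}
At a critical point of $H_N$ all $x_i^2$ are equal, and an odd number of terms $\pm x_1$ sums to zero only if $x_1=0$. So $H_N$ is nonsingular. For $N=3$ it is a binary cubic, and for $N=5$ it defines the diagonal cubic surface of Clebsch.

The Kahan discretization of \eqref{chain} factorizes:
\begin{equation}\label{LY}
(1+x_i)(1-\wt x_i)=(1-x_{i+1})(1+\wt x_{i+1}).
\end{equation}
Up to the sign of $x$, this is the lattice equation of Levi and Yamilov \cite{LY}, a B\"acklund transformation of the modified Volterra lattice. That lattice supplies the symmetry.

\begin{proposition}\label{prop Y}
The Kahan map of the dressing chain has the Lie symmetry
$$
Y_i(x)=\tfrac12(1-x_i^2)(\wt x_i-\check x_i).
$$
\end{proposition}
\begin{proof}
We have $\sum Y_i=0$ by \eqref{energy} and \eqref{chain C}. So $Y$ is a vector field on $V_N$, and clearly $Y=f+O(|x|^3)$.

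Let $x^k=\Phi^k(x)$ and $p^k_i=1+x_i^k$, $q_i^k=1-x_i^k$, where $k$ is an index. Equation \eqref{LY} says that
$$
w_i^k:=p_i^kq_i^{k+1}=q_{i+1}^kp_{i+1}^{k+1}.
$$
Consider the variation $\delta x^k=2Y(x^k)$. Omitting the lower index, we find
\begin{align*}
\delta\log(p^kq^{k+1})&=q^k(p^{k+1}-p^{k-1})-p^{k+1}(q^k-q^{k+2})=p^{k+1}q^{k+2}-p^{k-1}q^k,\\
\delta\log(q^kp^{k+1})&=p^k(q^{k+1}-q^{k-1})+q^{k+1}(p^{k+2}-p^k)=q^{k+1}p^{k+2}-q^{k-1}p^k.
\end{align*}
The first expression at site $i$ and the second at site $i+1$ are both equal to $w_i^{k+1}-w_i^{k-1}$. Hence $(Y(x),Y(\wt x))$ is tangent to the graph of $\Phi$.
\end{proof}

\section{General algebraic properties of the vector field $f$}
\label{sect algebra}

From now on $H$ is nonsingular. We say that the system is the \emph{direct sum} of its restrictions to subspaces $V_\alpha$ if $V=\bigoplus V_\alpha$, and for $\alpha\neq\alpha'$ we have
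$$
\omega(V_\alpha,V_{\alpha'})=0,\qquad V_\alpha\cdot V_{\alpha'}=0.
$$
The symmetry of $C$ then gives $V_\alpha\cdot V_\alpha\subset V_\alpha$, so that $H$, $f$ and $\Phi$ all split. A summand is called a dressing chain if it is linearly isomorphic to $(V_N,\beta\omega_N,\beta H_N)$ for some $\beta\ne0$. The vector field does not depend on $\beta$.

\begin{lemma}\label{lem B}
Let $B$ be a self-adjoint operator commuting with all $L_x$. Then $B$ is diagonalizable, and the system is the direct sum of its restrictions to the eigenspaces of $B$.
\end{lemma}
\begin{proof}
We have $B(u\cdot v)=u\cdot Bv=Bu\cdot v$. If $(B-\mu I)^2u=0$, then
$$
\big((B-\mu I)u\big)^2=u\cdot(B-\mu I)^2u=0,
$$
and so $(B-\mu I)u=0$. Hence $B$ is diagonalizable. If $Bu=\mu u$ and $Bv=\nu v$, then $(\mu-\nu)\,u\cdot v=0$ and $(\mu-\nu)\,\omega(u,v)=0$.
\end{proof}

An \emph{idempotent} is a vector $c\ne0$ with $c^2=c$. It gives the solution $x(t)=c/(1-t)$ of $\dot x=f(x)$. The system $x^2=x$ has no solutions at infinity. By B\'ezout's theorem it has $2^n$ solutions, counted with multiplicity, and $x=0$ is a simple one. So idempotents exist and are finite in number.

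We call an idempotent $c$ \emph{principal} if $L_c$ is diagonalizable with eigenvalues $1,-1,0,\ldots,0$. In this case the image and the kernel of $L_c$ are complementary and $\omega$-orthogonal. Choose $c^*$ with $L_cc^*=-c^*$ and $\omega(c,c^*)=1$, and put
$$
a(x)=\omega(x,c^*),\qquad b(x)=\omega(c,x).
$$
Then $a(c)=1$, $b(c)=0$ and $L_cx=a(x)c-b(x)c^*$. Therefore
\begin{equation}\label{polar}
C(c,u,v)=a(u)b(v)+b(u)a(v).
\end{equation}

\begin{lemma}\label{lem graph}
If the principal idempotents span $V$, then the system is a direct sum of dressing chains.
\end{lemma}
\begin{proof}
Let $c\ne c'$ be principal idempotents, with linear forms $a,b$ and $a',b'$. Put $\beta=\omega(c,c')=b(c')=-b'(c)$. Computing $C(c,c',\cdot)$ from \eqref{polar} in two ways gives
\begin{equation}\label{two}
C(c,c',\cdot)=a(c')\,b+\beta a=a'(c)\,b'-\beta a'.
\end{equation}
Distinct idempotents are not proportional, so $b$ and $b'$ are linearly independent. If $\beta=0$, we obtain
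\begin{equation}\label{nonadj}
a(c')=a'(c)=0,\qquad c\cdot c'=0.
\end{equation}
If $\beta\ne0$, we evaluate \eqref{two} at $c$ and at $c'$ and obtain
\begin{equation}\label{adj}
a(c')=a'(c)=-\tfrac12,\qquad b-b'=2\beta(a+a').
\end{equation}

Form the graph whose vertices are the principal idempotents, with $c,c'$ adjacent when $\omega(c,c')\neq0$. Let $c',c''$ be two neighbors of $c$, and put
$$
\beta'=\omega(c,c'),\qquad\beta''=\omega(c,c''),\qquad\sigma=\omega(c',c'').
$$
Evaluating the last identity in \eqref{adj} at $c''$ gives $\beta''-\sigma=\beta'(2a'(c'')-1)$. If $\sigma=0$, this reads $\beta''=-\beta'$. If $\sigma\ne0$, it reads $\beta''-\sigma=-2\beta'$, and exchanging $c'$ with $c''$ gives $\beta'+\sigma=-2\beta''$. Adding these two equations, we again find $\beta''=-\beta'$.

Three non-zero numbers cannot be pairwise opposite, so every vertex has at most two neighbors. Thus each connected component is a path or a cycle $c_1,c_2,\ldots$, and $\omega(c_i,c_{i+1})=\beta$ is constant along it.

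Let $V_\alpha$ be the spans of the components. They are pairwise $\omega$-orthogonal and together span $V$. So they are symplectic subspaces and their sum is direct. By \eqref{nonadj}, the system is the direct sum of its restrictions to them.

If a component is a cycle, then $\sum c_i$ is $\omega$-orthogonal to $V_\alpha$, and so it vanishes. Hence in both cases $V_\alpha$ is spanned by the vertices $c_1,\ldots,c_r$ of a path with no further adjacencies. The matrix $(2a_i(c_j))$ is the Cartan matrix of type $A_r$, which is invertible. So $c_1,\ldots,c_r$ is a basis of $V_\alpha$, and $r$ is even.

In this basis, $\omega$ and the forms $a_i,b_i$ are determined by $\beta$, and $C$ is then determined by \eqref{polar}. Comparison with \eqref{chain c} shows that $c_i\mapsto e_i-e_{i+1}$ identifies the summand with $(V_N,\beta\omega_N,\beta H_N)$, where $N=r+1$.
\end{proof}

\section{Commutativity of maps}
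\label{sect commut}

\begin{theorem}\label{th comm}
Let $H$ be a nonsingular cubic form and $K$ any cubic form. The Kahan maps of $f=J\nabla H$ and $g=J\nabla K$, with the same non-zero stepsize, commute if and only if $g=Bf$, where $B$ is a constant skew-Hamiltonian matrix with
$$
Bf'(x)=f'(x)B,\qquad B^3=B.
$$
\end{theorem}
\begin{proof}
We may take the stepsize to be 1. Suppose that the maps commute. The cubic terms of this identity give $f'g=g'f$. So the Poisson bracket of $H$ and $K$ is constant, and by homogeneity it is zero: $(\nabla K)^{\rm T}f=0$.

The components of $f$ have no common non-trivial zero, so they form a regular sequence. Every relation among the members of a regular sequence is generated by the trivial (Koszul) ones \cite[Ch.~17]{E}. Comparing degrees, we find $\nabla K=Sf$ with a constant skew-symmetric matrix $S$. Thus $g=Bf$, where $B=JS$ is self-adjoint. Since $g'=2BL_x$ is skew-adjoint, $B$ commutes with $L_x$.

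By Lemma \ref{lem B}, both maps split along the eigenspaces of $B$. On the eigenspace with eigenvalue $\mu$ they are $\Phi_1$ and $\Phi_\mu$. It remains to show that $\Phi_1$ and $\Phi_\mu$ commute if and only if $\mu^3=\mu$. They do commute for $\mu=0,\pm1$, which also proves the ``if'' part of the theorem.

Conversely, take an idempotent $c$ in the eigenspace, and a vector $v\neq0$ there with $L_cv=-v$. On the line $x=c/s$, the map $\Phi_h$ acts by $s\mapsto s-h$. The derivative $d\Phi_h=(I-hL_x)^{-1}(I+hL_{\Phi_h(x)})$ multiplies $v$ by
$$
\frac{(s-h)^2-h^2}{s^2-h^2}.
$$
So commutativity implies
$$
r(s)\,r(s-1-\mu)=r(s-1)\,r(s-\mu),\qquad r(s)=\frac{s^2-1}{s^2-\mu^2}.
$$
As $s\to\infty$, the logarithm of the ratio of the two sides is $6\mu(\mu^2-1)s^{-4}+O(s^{-5})$. Hence $\mu^3=\mu$.
\end{proof}

If $K$ is nonsingular as well, then $B$ is invertible, and so $B^2=I$. For $n=4$ and $K\ne\pm H$, these are exactly the pairs of \cite{PS1}, with the normalization found there.

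\section{Lie symmetries}
\label{sect sym}

\begin{theorem}\label{th sym}
Let $H$ be a nonsingular cubic form. The Kahan map has a Lie symmetry if and only if the system $\dot x=J\nabla H(x)$ is a direct sum of dressing chains \eqref{chain}.
\end{theorem}

Sufficiency follows from Proposition \ref{prop Y}, applied to each summand. Necessity rests on two lemmas. In both of them we assume that $\Phi$ has a Lie symmetry $Y$, and we fix an idempotent $c$. We denote by $\Delta$ the disc $|t-1|\le1$, and by $\gamma$ its positively oriented boundary, with base point $t=0$.

\begin{lemma}\label{lem mero}
There is a ball $U$ centered at $c$ with the following properties. For $x\in U$, the solution $\varphi(t,x)$ of $\dot\varphi=f(\varphi)$, $\varphi(0,x)=x$, is holomorphic and single-valued near $\gamma$. Moreover, there is a polynomial $\rho(t,x)\not\equiv0$ in $t$, with coefficients holomorphic in $U$, such that $\rho\varphi$ extends holomorphically to $\Delta\times U$.
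\end{lemma}
\begin{proof}
Put $Y_h(x)=h^{-2}Y(hx)$. On any bounded set, and for $|h|$ small, $Y_h$ is holomorphic in $(x,h)$, we have $Y_0=f$, and $\Phi_h$ is a local biholomorphism preserving $Y_h$. Let $\varphi(t,x,h)$ be the flow of $Y_h$. For $h=0$, the solutions starting at $c$ and at $c/3$ are $c/(1-t)$ and $c/(3-t)$.

By holomorphic dependence on initial values and parameters, there are balls $U$, $U'$ centered at $c$, $c/3$, and a number $h_0>0$, such that for $|h|<h_0$:
\begin{itemize}
\item for $x\in U$, the function $\varphi(t,x,h)$ can be continued once along $\gamma$, holomorphically in all variables;
\item for $y\in U'$, the function $\varphi(t,y,h)$ is holomorphic in the disc $|t|<5/2$.
\end{itemize}

Fix an integer $k$ such that $h_1=2/k<h_0$. Since $\Phi_{h_1}^{-j}(c)=c/(1+jh_1)$ for $0\le j\le k$, we have $\Phi_{h_1}^{-k}(c)=c/3$. Hence, for $(x,h)$ near $(c,h_1)$ and for small $t$,
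\begin{equation}\label{key}
\varphi(t,x,h)=\Phi_h^k\Big(\varphi\big(t,\Phi_h^{-k}(x),h\big)\Big).
\end{equation}
The map $\Phi_h^k(y)$ is \emph{rational} in $(y,h)$ and regular at $(c/3,h_1)$. So the right-hand side of \eqref{key} is a holomorphic vector function divided by a holomorphic scalar function $q(t,x,h)$. Both are defined for $|t|<5/2$ and $(x,h)$ near $(c,h_1)$, and $q(0,c,h_1)\ne0$.

Choose $r\in(2,5/2)$ such that $q(t,c,h_1)\ne0$ on the circle $|t|=r$. By Rouch\'e's theorem, the number $\nu$ of zeros of $q$ inside this circle is constant for $(x,h)$ near $(c,h_1)$. For such $(x,h)$, the function $\varphi(\cdot,x,h)$ is therefore meromorphic in a neighborhood of $\Delta$, with a polynomial denominator of degree $\nu$. This has two consequences.

First, the continuation of $\varphi$ along $\gamma$ returns to its initial value. Second, the moments
$$
M_j(x,h)=\oint_\gamma t^j\varphi(t,x,h)\,dt\in V
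$$
satisfy a non-trivial recurrence $\sum_{i=0}^\nu\rho_iM_{i+j}=0$ for all $j\ge0$. In other words, all minors of order $\nu+1$ of the block Hankel matrix $(M_{i+j})_{j\ge0,\;0\le i\le\nu}$ vanish. (This is Kronecker's classical rationality criterion.)

Both consequences are identities between functions holomorphic on the connected set $U\times\{|h|<h_0\}$. They hold on an open subset, so they hold everywhere, and in particular at $h=0$.

Thus $\varphi(t,x)=\varphi(t,x,0)$ is single-valued near $\gamma$, and the $\nu+1$ columns of the Hankel matrix are linearly dependent over the field of meromorphic functions on $U$. Cramer's rule gives holomorphic functions $\rho_i(x)$, not all zero, with $\sum\rho_i(x)M_{i+j}(x,0)=0$ for all $j$. Put $\rho=\sum\rho_i(x)t^i$. All moments of $\rho\varphi$ vanish, so the Cauchy integral extends $\rho\varphi$ holomorphically to $\Delta\times U$.
\end{proof}

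\begin{lemma}\label{lem res}
The idempotent $c$ is a sum of principal idempotents, and $\frac12$ is not an eigenvalue of $L_c$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem mero}, there is an open dense subset $U_0\subset U$ on which, locally, the poles $t_j(x)$ of $\varphi(\cdot,x)$ in $\Delta$ are holomorphic functions of $x$ and have constant orders. The Laurent coefficients at these poles are then holomorphic in $x$ as well.

If a pole has order $r$, then $\varphi^2$ has a pole of order exactly $2r$, by nonsingularity. The equation $\dot\varphi=\varphi^2$ forces $r=1$ and
\begin{equation}\label{Laurent}
\varphi(t,x)=-\frac{c^{(j)}}{t-t_j(x)}+\text{(holomorphic)},
\end{equation}
where $c^{(j)}$ is an idempotent. There are finitely many idempotents, so $c^{(j)}$ is locally independent of $x$.

We claim that $c^{(j)}$ is principal. The derivatives $\xi=\partial_v\varphi$ with respect to the initial value solve the variational equation $\dot\xi=2L_\varphi\xi$, with $\xi(0)=v$. By \eqref{Laurent}, $\xi$ is holomorphic at $t_j$ whenever $\partial_vt_j=0$. So the solutions holomorphic at $t_j$ form a space of dimension at least $n-1$.

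If such a solution is $\xi_k(t-t_j)^k+\ldots$ with $k\ge0$, then $L_{c^{(j)}}\xi_k=-\frac k2\xi_k$. Filtering the space by the order of vanishing, we obtain $n-1$ linearly independent eigenvectors of $L_{c^{(j)}}$ with non-positive eigenvalues. The vector $c^{(j)}$ itself has eigenvalue 1. Hence $L_{c^{(j)}}$ is diagonalizable and has exactly one positive eigenvalue. Its spectrum is symmetric, so it is $1,-1,0,\ldots,0$. This proves the claim.

Now consider the holomorphic function
$$
\Gamma(x)=-\frac1{2\pi i}\oint_\gamma\varphi(t,x)\,dt,\qquad x\in U.
$$
On $U_0$ it equals $\sum_jc^{(j)}$, a sum of at most $\nu$ idempotents. So it takes finitely many values there, and is therefore constant on $U$. Since $\Gamma(c)=c$, we get $c=\sum_jc^{(j)}$.

Finally, if $L_cv=\frac12v$, then $\partial_v\varphi(t,c)=v/(1-t)$. Hence $v=\partial_v\Gamma(c)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th sym}]
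Suppose that $\Phi$ has a Lie symmetry. By Lemma \ref{lem res}, the Jacobi matrix $2L_x-I$ is invertible at every solution of $x^2=x$. So there are $2^n$ distinct solutions.

These solutions span $V$. Indeed, suppose that they all lie in a hyperplane $W$. Choose a vector $e$ outside the cone $f(W)$. The condition $x^2-x\in\bbC e$ is a system of $n-1$ quadratic equations on $W$ with no solutions at infinity. It has at most $2^{n-1}$ solutions, which is a contradiction.

By Lemma \ref{lem res} again, the principal idempotents span $V$. Lemma \ref{lem graph} completes the proof.
\end{proof}

The \emph{modified vector field} of backward error analysis is the unique formal vector field $f+O(|x|^3)$ whose time-one map is $\Phi$. If it converges near the origin, then it is a Lie symmetry. This gives the following.

\begin{cor}
If $H$ is nonsingular and the system is not a direct sum of dressing chains, then the modified vector field of its Kahan map diverges.
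\end{cor}

\section{Invariant symplectic structure}
\label{sect symplectic}

\begin{theorem}\label{th main}
For a nonsingular cubic form $H$ on $\bbC^{2m}$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] The Kahan map preserves a non-degenerate holomorphic 2-form in a neighborhood of the origin.
\item[(b)] There is an invariant perturbation of $J$.
\item[(c)] In suitable complex linear symplectic coordinates,
$$
H=\sum_{j=1}^m\kappa_j(q_j^3+p_j^3),\qquad\kappa_j\ne0.
$$
\item[(d)] $H$ satisfies \eqref{harm} for a skew-Hamiltonian matrix $A$ with $m$ distinct eigenvalues.
\end{itemize}
If $H$ is real and these conditions hold, then $A$ can be chosen real.
\end{theorem}

Theorem \ref{th sym} leaves the chains of length $N\ge5$ as candidates for (a). They are excluded by the following statement, which we prove after the theorem.

\begin{proposition}\label{prop five}
For the dressing chain of length 5, equation \eqref{Peq} has no even self-adjoint solution with $P(0)=I$, even in formal power series.
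\end{proposition}

\begin{proof}[Proof of Theorem \ref{th main}]
A nonsingular binary cubic can be brought to the form $\kappa(q^3+p^3)$ by a unimodular substitution. So (c) says that the system is a direct sum of $m$ planar systems.

(c)$\Rightarrow$(b). On each plane, $L_x^2$ is a scalar. So $P=I-L_x^2$ solves \eqref{Peq}, and $(I-h^2L_x^2)J$ is invariant. This is the tensor of \cite{PS1,PS2}.

(b)$\Rightarrow$(a). This is Lemma \ref{lem P}(i).

(a)$\Rightarrow$(c). Let $\Omega$ be the invariant form, and assume first that $\Omega(0)=\omega$. By Lemma \ref{lem P}(ii) and Theorem \ref{th sym}, the system is a direct sum of dressing chains. Suppose that one of them has length $N\ge5$. The embedding
$$
V_5\to V_N,\qquad(x_1,\ldots,x_5)\mapsto(x_1,\ldots,x_5,-x_5,x_5,\ldots,-x_5,x_5)
$$
preserves the product and the form $C$, by \eqref{chain C}. It also preserves the symplectic form, because $V_5$ is spanned by products. Pulling $\Omega$ back to $V_5$ and dividing by $\beta$, we obtain an invariant 2-form equal to $\omega_5$ at the origin. By Lemma \ref{lem P}(ii), this contradicts Proposition \ref{prop five}. So all the chains have length 3, and all the summands are planes.

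In general, put $\omega'=\Omega(0)$. The linear terms of the identity $\Phi^*\Omega=\Omega$ show that $f$ preserves $\omega'$. So $f$ is Hamiltonian with respect to $\omega'$, with a nonsingular cubic Hamilton function. By the case just treated, $V$ is a direct sum of $m$ planes which are spanned by idempotents and have zero mutual products. These planes are also $\omega$-orthogonal: if $c$ is an idempotent in one of them and $v$ lies in another, then
$$
\omega(c,v)=C(c,c,v)=\omega(c\cdot v,c)=0.
$$

(c)$\Leftrightarrow$(d). A matrix $A$ is skew-Hamiltonian if and only if $B=A^{\rm T}$ is self-adjoint. In that case \eqref{harm} is equivalent to $BL_x=L_xB$. Given (c), let $B$ act on the $m$ planes by distinct scalars. Given (d), Lemma \ref{lem B} splits $V$ into $m$ symplectic subspaces, and each of them must be a plane.

Finally, the planes in (c) are the spans of the components of the graph in Lemma \ref{lem graph}. If $H$ is real, complex conjugation permutes them. We then choose real scalars on the real planes, and conjugate scalars on each pair of conjugate planes.
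\end{proof}

\begin{proof}[Proof of Proposition \ref{prop five}]
Suppose that a solution exists, and write
$$
P=I-L_x^2+P_2+P_4+\ldots,
$$
where $P_r$ is self-adjoint and homogeneous of degree $r$.

\smallskip
\emph{Step 1: the equations for $P_2$ and $P_4$.} Put $L=L_x$, $F=L_{x^2}$, and $E=L_{\wt x}-L_x=F+O(|x|^3)$. Expanding the products in \eqref{Peq}, we find
$$
\cD[I-L_x^2]=[L^2,[L,E]]-[L,E^2]+EL^2E-LE^2L=R(x)+O(|x|^6),
$$
where
$$
R(x)=[L^2,[L,F]]-[L,F^2]
$$
is self-adjoint and homogeneous of degree 5. For $T$ homogeneous of degree $r$, we have $\cD[T]=-\cL T+O(|x|^{r+2})$, where
$$
(\cL T)(x)=dT(x)[x^2]-2[L_x,T(x)].
$$
Therefore $\cL P_2=0$. If $P_2=0$, then also $\cL P_4=R$. We will show that $P_2=P_4=0$, whereas $R\not\equiv0$.

\smallskip
\emph{Step 2: behavior at an idempotent.} Let $c$ be an idempotent such that $L_c$ is diagonalizable with integer eigenvalues $\lambda_1,\ldots,\lambda_4$. Self-adjoint operators correspond to bivectors, so $\ad L_c$ acts on them with the eigenvalues $\lambda_i+\lambda_j$, $i<j$. Let $T$ be self-adjoint and homogeneous of even degree $r$. Euler's identity gives
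\begin{equation}\label{val}
(\cL T)(c)=(r-2\ad L_c)\,T(c).
\end{equation}
If $T(c)=0$ and $L_cv=\mu v$, then
\begin{equation}\label{der}
d(\cL T)(c)[v]=(r-1+2\mu-2\ad L_c)\,dT(c)[v].
\end{equation}
The operator on the right-hand side of \eqref{der} is invertible, because its eigenvalues are odd integers.

At $x=c$ we have $F=L$, so $R(c)=0$. The derivatives of $L$ and $F$ in the direction $v$ are $L_v$ and $2\mu L_v$. This gives
\begin{equation}\label{dR}
dR(c)[v]=(2\mu-1)\,[L_c^2,X],\qquad X=[L_c,L_v]-L_v.
\end{equation}

\smallskip
\emph{Step 3: five invariant planes.} Put
$$
y_i=c_{i-1}+c_{i+1},\qquad z_i=y_i+3c_i,\qquad\Sigma_i=\spn(c_i,y_i).
$$
By cyclic symmetry it suffices to describe $\Sigma_1$, which consists of the vectors $x=(a,-a,-p,0,p)$. By \eqref{chain C}, it is closed under the product, with $x^2=(a^2-2p^2,\,p^2)$ in the coordinates $(a,p)$. The restrictions of $L$ and $F$ to $\Sigma_1$ are
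$$
\Lambda=\begin{pmatrix}a&-2p\\0&p\end{pmatrix},\qquad
\Theta=\begin{pmatrix}a^2-2p^2&-2p^2\\0&p^2\end{pmatrix}.
$$
The commutator $[\Lambda,\Theta]$ is strictly upper triangular, and ${\rm tr}\,\Theta=a^2-p^2$. Hence
\begin{equation}\label{R plane}
[\Lambda^2,[\Lambda,\Theta]]=(a^2-p^2)[\Lambda,\Theta]=[\Lambda,\Theta^2].
\end{equation}

The plane $\Sigma_1$ is the fixed space of the involution $(\iota x)_i=-x_{3-i}$. This involution changes the signs of both $\omega_5$ and $C$, so it preserves the product. Its two eigenspaces are Lagrangian, and are dual to each other under $\omega_5$. For $x\in\Sigma_1$, the operator $L_x$ preserves both eigenspaces. It acts on the first by $\Lambda$ and on the second by $-\Lambda^{\rm T}$.

By \eqref{R plane}, the operator $R(x)$ is zero on the first eigenspace. Being self-adjoint, it is zero on the second as well. Thus
\begin{equation}\label{R zero}
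R(x)=0\quad\text{for all }x\in\Sigma_i.
\end{equation}
The plane $\Sigma_1$ contains the following idempotents, and $L$ is diagonalizable at each of them:
$$
\begin{array}{c|c|c|c}
 & (a,p) & \text{eigenvalues of }L & \text{eigenvalues of }\ad L\\ \hline
c_1 & (1,0) & 1,-1,0,0 & 0,\pm1\\
y_1 & (-1,1) & 1,1,-1,-1 & 0,\pm2\\
z_1 & (2,1) & 1,-1,2,-2 & 0,\pm1,\pm3
\end{array}
$$

\smallskip
\emph{Step 4: $P_2=0$.} By \eqref{val} and the table, $P_2(y_i)=0$. By \eqref{der}, $dP_2(y_i)=0$. The differential $dP_2(x)$ is linear in $x$, and the vectors $y_i$ span $V_5$ because
\begin{equation}\label{yyc}
y_i+y_{i+1}=-c_{i+3}.
\end{equation}
So $P_2=0$, and consequently $\cL P_4=R$.

\smallskip
\emph{Step 5: $P_4$ vanishes on $\Sigma_i$.} By \eqref{val} and the table, $P_4(c_1)=P_4(z_1)=0$. By \eqref{der} and \eqref{R zero}, both are double zeros of the restriction of $P_4$ to $\Sigma_1$. So this restriction equals $p^2(a-2p)^2T_0$, with a constant self-adjoint $T_0$. The equation $\cL P_4=0$ on $\Sigma_1$ becomes
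$$
(2a+6p)T_0=2[L_x,T_0].
$$
At $x=z_1$ it reads $(\ad L_{z_1})T_0=5T_0$, which forces $T_0=0$. The same holds for every $\Sigma_i$. In particular, $P_4(y_i)=0$.

\smallskip
\emph{Step 6: $P_4=0$.} Since $L_{y_i}^2=I$, formula \eqref{dR} gives $dR(y_i)=0$.

We claim that $dR(c)=0$ also for $c=c_i$. Here $L_c^2$ is the projection onto ${\rm im}\,L_c=\spn(c,c^*)$ along $\ker L_c$. For $u\in{\rm im}\,L_c$ we have
$$
Xu=L_cL_vu-L_v(L_c+I)u\in{\rm im}\,L_c,
$$
because $(L_c+I)u$ is a multiple of $c$, and $L_vc=L_cv$. The operator $X$ is skew-adjoint, so it also preserves the $\omega$-orthogonal complement $\ker L_c$. Hence $[L_c^2,X]=0$, and the claim follows.

By \eqref{der}, $P_4$ has a double zero at each of the ten points $c_i$, $y_i$. Now consider the ten planes
\begin{align*}
\spn(c_{i-1},c_{i+1})&=\{b_{i-1}=b_{i+1}=0\},\\
\spn(y_i,y_{i+1})&=\{b_i=b_{i+1}=0\}.
\end{align*}
By the definition of $y_i$ and by \eqref{yyc}, each of them contains three pairwise non-proportional points among the $c_j$, $y_j$. A binary quartic with three double roots is zero. So $P_4$ vanishes on all the planes $\{b_i=b_j=0\}$, $i\ne j$.

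The hyperplane $b_1=0$ contains four of these planes. It also contains $\Sigma_1$, which differs from all four, since there $(b_2,b_3,b_4,b_5)=(-a-p,-p,p,a+p)$. A ternary quartic with five distinct linear factors is zero, so $P_4$ vanishes on this hyperplane. The same holds for each hyperplane $b_i=0$. Hence the quartic $P_4$ is divisible by $b_1b_2b_3b_4b_5$, and $P_4=0$.

\smallskip
\emph{Step 7: the contradiction.} We now have $R=\cL P_4\equiv0$. Take $c=z_1$, and let $v$ be an eigenvector of $L_c$ with eigenvalue $\mu=-2$. Then $Xc=\mu(\mu-2)v$, and \eqref{dR} gives
$$
dR(c)[v]\,c=(2\mu-1)(\mu^2-1)\mu(\mu-2)\,v=-120\,v\neq0.
$$
This contradiction proves the proposition.
\end{proof}

\section{Conclusions}

Among nonsingular homogeneous cubic Hamilton functions, the construction of \cite{PS1,PS2} produces every Kahan map with an invariant symplectic structure that is regular at the origin. The weaker property of having a Lie symmetry singles out the direct sums of dressing chains. In dimension 4 there are two cases. Two chains of length 3 give the Fermat cubic surface and a symplectic map. The chain of length 5 gives the Clebsch surface and a map with a Lie symmetry but with no such symplectic structure.

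Our results do not cover singular or inhomogeneous Hamilton functions, nor 2-forms that are singular or degenerate at the origin. The singular case does contain further examples: if $H$ depends on $q_1,\ldots,q_m$ only, then the Kahan map is the exact flow. It also remains open whether the holomorphic 2-form in Theorem \ref{th main} can be replaced by a formal power series. Proposition \ref{prop five} is formal, but Lemma \ref{lem mero} uses convergence in an essential way.

\end{document}
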